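\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{BA}{Backfitting algorithm}
\newtheorem*{assumptions}{Assumptions}
\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}\newcommand{\bW}{\mathbf W}
\newcommand{\bff}{\mathbf f}\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bG}{\mathbf G}\newcommand{\bV}{\mathbf V}
\newcommand{\bmm}{\mathbf m}\newcommand{\hm}{\hat{\mathbf m}}
\newcommand{\tm}{\tilde{\mathbf m}}\newcommand{\hb}{\hat{\mathbf b}}
\newcommand{\bPsi}{\bm\Psi}\newcommand{\hPsi}{\hat{\bm\Psi}}
\newcommand{\bth}{\bm\theta}\newcommand{\bxi}{\bm\xi}
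\newcommand{\bbe}{\bm\beta}\newcommand{\bet}{\bm\eta}
\newcommand{\bD}{\bm\Delta}\newcommand{\bphi}{\bm\phi}
\newcommand{\hA}{\hat A}\newcommand{\cH}{\mathcal H}
\newcommand{\Pn}{\mathbb P_n}\newcommand{\Kh}{K_{\mathbf h}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the oracle property of projection-type estimators in varying coefficient models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic theory of the projection-type estimators of Lee, Mammen and Park [\textit{Bernoulli} \textbf{18} (2012) 177--205]. We invert the expected normal equation at finite bandwidth, remove the bias by an exact orthogonality relation, and decouple the components by duality. Only means and variances are computed. Under the original assumptions, and for every order of local polynomial fitting, the estimators are equivalent to the oracle estimators at every point, boundary points included. The stated normal limit holds at an interior point if and only if Lindeberg's condition holds there. This is so at almost every point, and an example shows that exceptional points can occur. The same estimates give the geometric convergence of the backfitting algorithm and the limit law of the local constant estimators.

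\medskip\noindent
\textit{Keywords:} duality; local polynomial regression; oracle properties; smooth backfitting; varying coefficient models
\end{abstract}

\section{Introduction}\label{sec1}

This paper is about estimation in the varying coefficient model of Hastie and Tibshirani \cite{HT},
\begin{equation}\label{model}
Y=\sum_{j=1}^d m_j(X_j)Z_j+e,
\end{equation}
from $n$ independent copies of $(\bX,\bZ,Y)$. Here $\bX=(X_1,\dots,X_d)^\top$ has a density $p$ on $[0,1]^d$, and $\bZ=(Z_1,\dots,Z_d)^\top$. Given $(\bX,\bZ)$, the error $e$ has mean zero and variance $\sigma^2(\bX,\bZ)$. Yang, Park, Xue and H\"ardle \cite{YPXH} estimated the functions $m_j$ by marginal integration. Lee, Mammen and Park \cite{LMP} introduced a projection-type estimator, modeled on the smooth backfitting of Mammen, Linton and Nielsen \cite{MLN}. Their main result, Theorem~4 of \cite{LMP}, gives the joint normal limit of the local polynomial estimators of the $m_j$ and their derivatives. The limit is that of the oracle estimators, each of which is computed with the other coefficient functions known.

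The estimators solve $d$ coupled integral equations with random coefficients. One has to invert this system and then show that the coupling passes neither noise nor bias from one component to another. In \cite{LMP} the inverse is a Neumann series in a product of projections. Its convergence comes from Proposition A.4.2 of Bickel, Klaassen, Ritov and Wellner \cite{BKRW}, applied in a limiting Hilbert space. The noise is traced through the series in the supremum norm, and the bias is found by expanding a $d$-dimensional smoother and projecting the pieces.

Smooth backfitting was later extended to generalized varying coefficient models by Lee, Mammen and Park \cite{LMP2}, and to Hilbertian responses by Jeon and Park \cite{JP} and Jeon, Lee, Mammen and Park \cite{JLMP}. The last paper gives a uniform expansion in the additive model, on which Kim and Choi \cite{KC} have recently built. Closest in aim to the present paper is the work of Hiabu, Mammen and Meyer \cite{HMM}, who simplify the theory of local linear additive fitting by regarding the estimator as a projection of the data. Their route to existence and convergence passes through compactness, closedness of sums of subspaces and a bound for products of projections. Such tools are natural in the additive model, where assumption (A1) below fails and which we do not treat. We show that the model (\ref{model}) does not need them.

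Our proof rests on three observations. First, the expectation $A$ of the operator $\hA$ in the normal equation is bounded below at every bandwidth, and a variance calculation shows that $\hA$ is close to $A$. Thus there is no series to sum and no limiting space to identify. Second, we center the estimator at a local polynomial fit of the true coefficient functions. The orthogonality of the residuals of this fit removes the bias from the normal equation in one step, with no separate argument for the boundary. Third, the influence of the other components at a point is an inner product. Moving $A^{-1}$ to the nonrandom side of this product leaves a sample mean, which is of order $n^{-1/2}$.

These observations have antecedents. The lower bound is a finite-bandwidth form of inequality (3.4) in \cite{LMP}. Comparing a Gram operator with its expectation is routine in series estimation, see Newey \cite{Newey}, and Mammen and Yu \cite{MY} treat smooth backfitting as a noisy integral equation of the second kind. The cancellation of the bias is related to the double smoothing of He and Huang \cite{HH}. The third step is a duality argument of Aubin--Nitsche type, see Ciarlet \cite{Ciarlet}. Our bound for the algorithm is the usual energy estimate for Gauss--Seidel iteration, see Xu \cite{Xu}. We assume none of these results. Beyond textbook analysis, we quote only the Lindeberg--Feller theorem.

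Our statements depart from those of \cite{LMP} in two places, and in both the original statement is false as written. The normal limit is asserted there at every interior point, but the assumptions allow a null set of points where it fails, even for the oracle estimator. We give a necessary and sufficient condition, and so prove the limit law in every case in which it is true. Also, geometric convergence of the algorithm is asserted there whenever the bandwidths satisfy $nh_j/\log n\to\infty$. We require $nh_j^2\to\infty$, which covers all bandwidths in the limit theorems, and we show that the exponent $2$ cannot be lowered.

Section~\ref{sec2} recalls the method, and Section~\ref{sec3} states its properties. Section~\ref{sec4} treats local constant fitting, and Section~\ref{sec5} gives the two counterexamples. The theorems are proved in the Appendix.

\section{The method with local polynomial fitting}\label{sec2}

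Fix an integer $\pi\ge0$, a bounded symmetric density $K$ supported on $[-1,1]$, and bandwidths $0<h_j\le1/2$. Integrals in $x$, $y$ and $u$ are taken over the unit interval or cube, and $\bx_{-j}$ is $\bx$ without its $j$th entry. Put $\bw(t)=(1,t,\dots,t^\pi)^\top$ and, for $x,u\in[0,1]$,
\[
\bw_j(x,u)=\bw\Bigl(\frac{u-x}{h_j}\Bigr),\qquad
K_j(x,u)=\frac{K((u-x)/h_j)}{\int K((u-y)/h_j)\dd y},\qquad
\Kh(\bx,\bu)=\prod_{j=1}^dK_j(x_j,u_j).
\]
The denominator of $K_j$ lies in $[h_j/2,h_j]$, and it equals $h_j$ when $u\in[h_j,1-h_j]$. Hence
\begin{equation}\label{kern}
\int K_j(x,u)\dd x=1,\qquad \int K_j(x,u)\dd u\le2,\qquad K_j\le 2h_j^{-1}\sup K,
\end{equation}
and $K_j(x,u)=h_j^{-1}K((u-x)/h_j)$ when $x\in[2h_j,1-2h_j]$. Wherever $K_j\ne0$, we have $|u-x|\le h_j$ and $|\bw_j|^2\le\pi+1$. Here $|\cdot|$ is the Euclidean norm of a vector or matrix.

Let $\cH$ be the Hilbert space of tuples $\bff=(\bff_1,\dots,\bff_d)$ of square integrable functions $\bff_j:[0,1]\to\mathbb R^{\pi+1}$, with the unweighted inner product $\ip{\bff}{\bg}=\sum_j\int\bff_j^\top\bg_j\dd x$ and norm $\|\cdot\|$. Write $\Pn$ for the average over the $n$ observations. The estimator $\hm$ of \cite{LMP} minimizes
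\begin{equation}\label{crit}
L(\bff)=\Pn\int\Bigl[Y-\sum_{j=1}^dZ_j\bw_j(x_j,X_j)^\top\bff_j(x_j)\Bigr]^2\Kh(\bx,\bX)\dd\bx .
\end{equation}
Its $j$th component estimates $\bmm_j=(m_j,\,h_jm_j^{(1)}/1!,\,\dots,\,h_j^\pi m_j^{(\pi)}/\pi!)^\top$.

Put $\bW_j(x)=Z_j\bw_j(x,X_j)K_j(x,X_j)$ and, for $k\neq j$,
\begin{gather*}
\hb_j(x)=\Pn\bW_j(x)Y,\qquad
\hPsi_j(x)=\Pn\bW_j(x)Z_j\bw_j(x,X_j)^\top,\\
\hPsi_{jk}(x,y)=\Pn\bW_j(x)\bW_k(y)^\top .
\end{gather*}
By the first identity in (\ref{kern}), $L(\bff)=\Pn Y^2-2\ip{\hb}{\bff}+\ip{\bff}{\hA\bff}$, where $\hA$ is the self-adjoint operator
\[
(\hA\bff)_j(x)=\hPsi_j(x)\bff_j(x)+\sum_{k\ne j}\int\hPsi_{jk}(x,y)\bff_k(y)\dd y .
\]
The normal equation is $\hA\hm=\hb$. With $\tm_j=\hPsi_j^{-1}\hb_j$, it becomes the backfitting equation
\begin{equation}\label{back}
\hm_j(x)=\tm_j(x)-\sum_{k\ne j}\int\hPsi_j(x)^{-1}\hPsi_{jk}(x,y)\hm_k(y)\dd y,\qquad 1\le j\le d,
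\end{equation}
which is (4.6) in \cite{LMP}. We impose (\ref{back}) at every $x\in[0,1]$, and this fixes the version of $\hm$.

\begin{BA}
Start from any $\hm^{[0]}\in\cH$. To pass from $\hm^{[r-1]}$ to $\hm^{[r]}$, replace the components $j=1,\dots,d$ in turn by the right-hand side of (\ref{back}), evaluated at the current values of the other components.
\end{BA}

\section{Theoretical properties of the method}\label{sec3}

\subsection{Convergence of the backfitting algorithm}

We keep the assumptions of \cite{LMP} and their labels. The condition (A4) is listed only for comparison, since none of our theorems needs it.

\begin{assumptions}\leavevmode
\begin{itemize}
\item[(A1)] The matrix $E(\bZ\bZ^\top|\bX=\bx)$ is continuous and uniformly positive definite on $[0,1]^d$.
\item[(A2)] Each $E(Z_j^4|\bX=\bx)$ is bounded on $[0,1]^d$.
\item[(A3)] The density $p$ is continuous and positive on $[0,1]^d$.
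\item[(A4)] $Y$ has a finite absolute moment of some order greater than $5/2$.
\item[(A5)] The kernel $K$ of Section~\ref{sec2} is Lipschitz on $\mathbb R$, $h_j\to0$ and $nh_j/\log n\to\infty$.
\end{itemize}
\end{assumptions}

Let $p_j$ be the density of $X_j$. The first theorem corresponds to Theorems 1 and 3 of \cite{LMP}.

\begin{theorem}\label{thm1}
Suppose that \textup{(A1)--(A3)} and \textup{(A5)} hold and that $nh_j^2\to\infty$ for all $j$. There are constants $\gamma\in(0,1)$ and $C<\infty$ for which the following holds with probability tending to one. The equation \textup{(\ref{back})} has exactly one solution $\hm$ in $\cH$, and for all $\hm^{[0]}\in\cH$ and all $r$,
\[
\sum_{j=1}^d\int|\hm_j^{[r]}-\hm_j|^2p_j\dd x\le C\gamma^{2r}\sum_{j=1}^d\int\bigl(|\tm_j|^2+|\hm_j^{[0]}|^2\bigr)p_j\dd x .
\]
\end{theorem}

\subsection{Asymptotic distribution of the estimators}

The main theorem uses two more assumptions of \cite{LMP}.
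\begin{itemize}
\item[(A6)] The matrix $E(\bZ\bZ^\top\sigma^2(\bX,\bZ)|\bX=\bx)$ is continuous on $[0,1]^d$.
\item[(A7$'$)] Each $m_j$ has $\pi+1$ continuous derivatives on $[0,1]$.
\end{itemize}
Let $h=n^{-1/(2\pi+3)}$ and $\delta_n=(nh)^{-1/2}=h^{\pi+1}$, and suppose that $h_j/h\to c_j\in(0,\infty)$. Define the continuous functions
\[
q_j(x)=E(Z_j^2|X_j=x)p_j(x),\qquad s_j(x)=E(Z_j^2e^2|X_j=x)p_j(x).
\]
With $\bN_1=\int_{-1}^1\bw\bw^\top K\dd t$, $\bN_2=\int_{-1}^1\bw\bw^\top K^2\dd t$ and $\bm\gamma=\int_{-1}^1t^{\pi+1}\bw K\dd t$, the bias and variance given in \cite{LMP} are
\[
\bbe_j(x)=c_j^{\pi+1}\bN_1^{-1}\bm\gamma\,\frac{m_j^{(\pi+1)}(x)}{(\pi+1)!},\qquad
\bV_j(x)=\frac{s_j(x)}{c_jq_j(x)^2}\,\bN_1^{-1}\bN_2\bN_1^{-1}.
\]
The oracle estimator and its noise term are
\[
\hm_j^{\rm or}(x)=\hPsi_j(x)^{-1}\Pn\bW_j(x)\Bigl[Y-\sum_{k\ne j}m_k(X_k)Z_k\Bigr],\qquad
\bxi_j(x)=\Pn\bW_j(x)e .
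\]
For $\bx\in(0,1)^d$, put $U_{nj}=(n\delta_n)^{-1}Z_je\,K_j(x_j,X_j)$. Lindeberg's condition for the noise terms at $\bx$ is
\begin{equation}\label{L}
nE\bigl[U_{nj}^2I(|U_{nj}|>\epsilon)\bigr]\to0\qquad\text{for all }\epsilon>0\text{ and }1\le j\le d .\tag{L}
\end{equation}

\begin{theorem}\label{thm2}
Suppose that \textup{(A1)--(A3)}, \textup{(A5)}, \textup{(A6)} and \textup{(A7$'$)} hold and that $h_j/h\to c_j$ for all $j$.
\begin{itemize}
\item[\textup{(i)}] For every $x\in[0,1]$, $\hm_j(x)=\hm_j^{\rm or}(x)+o_p(\delta_n)$.
\item[\textup{(ii)}] For every $x\in(0,1)$,
\begin{equation}\label{expand}
\hm_j(x)-\bmm_j(x)=\delta_n\bbe_j(x)+q_j(x)^{-1}\bN_1^{-1}\bxi_j(x)+o_p(\delta_n).
\end{equation}
\item[\textup{(iii)}] Let $\bx\in(0,1)^d$. The vectors $\delta_n^{-1}[\hm_j(x_j)-\bmm_j(x_j)]$, $1\le j\le d$, converge jointly in distribution to independent $N(\bbe_j(x_j),\bV_j(x_j))$ vectors if and only if \textup{(\ref{L})} holds at $\bx$.
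\item[\textup{(iv)}] The condition \textup{(\ref{L})} holds at almost every $\bx$. It holds at every $\bx$ if each $E(|Z_je|^{2+\kappa}|X_j)$ is bounded for some $\kappa>0$. It also holds at every $\bx$ if $\delta_n=O(h^2)$ and each $E|Z_je|^{5/2}$ is finite.
\end{itemize}
\end{theorem}

For odd $\pi$, the limit in (iii) is that of Theorem 4 in \cite{LMP}. In that case $\delta_n=O(h^2)$. Thus, if $\bZ$ is bounded, (A4) alone gives the limit at every interior point. The limit law of the derivative estimators follows on multiplying the $k$th coordinate, $0\le k\le\pi$, by $k!\,h_j^{-k}$.

\section{The method with local constant fitting}\label{sec4}

Theorem 2 of \cite{LMP} takes $\pi=0$ with bandwidths of order $n^{-1/5}$. The components then interact in the bias. Let
\[
\bM(\bx)=(M_{jk}(\bx))=E(\bZ\bZ^\top|\bX=\bx)\,p(\bx),\qquad \mu_2=\int_{-1}^1t^2K(t)\dd t,\qquad \partial_k=\partial/\partial x_k .
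\]
\begin{itemize}
\item[(A7)] Each $m_j$ has two continuous derivatives, and $\bM$ is continuously differentiable.
\end{itemize}
In \cite{LMP} the second requirement is stated for the conditional expectation only, but the bias formula there differentiates $\bM$, as ours does.

For $\bff\in\cH$, define
\[
(A_0\bff)_j(x_j)=\sum_{k=1}^d\int M_{jk}(\bx)f_k(x_k)\dd\bx_{-j},\qquad
\lambda_j(x_j)=\mu_2\sum_{k=1}^dc_k^2\int m_k'(x_k)\,\partial_kM_{jk}(\bx)\dd\bx_{-j}.
\]
Since $\ip{\bff}{A_0\bff}=\int\bff^\top\bM\bff\dd\bx$ and $\bM$ is uniformly positive definite, the equation $A_0\bet=\bm\lambda$ has a unique solution. Solving its $j$th row for $q_j\eta_j$ shows that $\bet$ is continuous. Put
\begin{equation}\label{beta0}
\beta_j=\eta_j+\tfrac12\mu_2c_j^2m_j''.
\end{equation}
The equation $A_0\bet=\bm\lambda$ is the normal equation of the projection that defines the bias in \cite{LMP}, so (\ref{beta0}) is that bias.

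\begin{theorem}\label{thm3}
Let $\pi=0$, $h=n^{-1/5}$ and $\delta_n=(nh)^{-1/2}=h^2$. Suppose that \textup{(A1)--(A3)} and \textup{(A5)--(A7)} hold and that $h_j/h\to c_j\in(0,\infty)$ for all $j$. Then parts \textup{(ii)--(iv)} of Theorem~\textup{\ref{thm2}} hold with the bias \textup{(\ref{beta0})}.
\end{theorem}

\section{Two examples}\label{sec5}

The examples justify the two departures from \cite{LMP} described in Section~\ref{sec1}. The proofs of the theorems do not depend on them.

\begin{example}[An exceptional point]
Let $\pi\in\{0,1\}$ and $h_j=h=n^{-1/5}$. Let $\bX$ be uniform, and put $t=|X_1-1/2|$. Given $\bX$, let $Z_1=t^{-2}$ with probability $t^8$, and $Z_1=1$ otherwise. Let $S,Z_2,\dots,Z_d$ be independent symmetric signs, independent of $(\bX,Z_1)$, and put $Y=e=Z_1S$. The matrices in (A1) and (A6) are diagonal, and
\[
E(Z_1^2|\bX)=1+t^4-t^8,\qquad E(Z_1^4|\bX)=E(Z_1^2e^2|\bX)=2-t^8 .
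\]
All of (A1)--(A7) and (A7$'$) hold, with $q_1(1/2)=1$ and $s_1(1/2)=2$. However, the expected number of observations with $t\le h$ and $Z_1\neq1$ is $2nh^9/9\to0$. With probability tending to one, $\bxi_1(1/2)$ is therefore unchanged if $Z_1$ is replaced by $1$. By (\ref{expand}), the limit variance at $x_1=1/2$ is $\bV_1(1/2)/2$ rather than $\bV_1(1/2)$.
\end{example}

\begin{example}[Small bandwidths]
Let $d=2$, $\pi=0$ and $h_1=h_2=h=n^{-a}$ with $1/2<a<1$. Let $\bZ=(T,ST)^\top$, where $S$ is a symmetric sign and $P(T>t)=t^{-b}$ for $t\ge1$, with $4<b<2/(1-a)$. Take $\bX$ uniform and $Y$ standard normal, with $\bX,S,T,Y$ independent. Then (A1)--(A5) hold. The largest observation $T_i$ satisfies $T_i^2/(nh)\to\infty$ in probability.

Let $f_j$ be the indicator of $\{x:|x-X_j^i|\le h\}$. Write $D_1,D_2$ for the diagonal blocks of $\hA$, and $B$ for its $(1,2)$ block. The $i$th observation contributes $\pm T_i^2$ to each of $n\ip{f_j}{D_jf_j}$ and $n\ip{f_1}{Bf_2}$. The others contribute $O_p(nh)$, because $\bX$ is independent of $\bZ$ and $ET^2<\infty$. Hence
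\[
\omega_n=\frac{\ip{f_1}{Bf_2}^2}{\ip{f_1}{D_1f_1}\ip{f_2}{D_2f_2}}\to1\qquad\text{in probability}.
\]
Whenever the algorithm is defined, one cycle applies $Q=D_2^{-1}B^*D_1^{-1}B$ to the error in the second component. This operator is self-adjoint and nonnegative for the inner product $\ip{\cdot}{D_2\,\cdot}$. By the Cauchy--Schwarz inequality, its Rayleigh quotient at $f_2$ is at least $\omega_n$. The spectral theorem and Jensen's inequality give $\ip{f_2}{D_2Q^rf_2}\ge\omega_n^r\ip{f_2}{D_2f_2}$ for all $r$. So the conclusion of Theorem~\ref{thm1} fails for every fixed $\gamma<1$.
\end{example}

\appendix
\section*{Appendix: Technical details}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}

The letters $c$ and $C$ denote positive constants, free of $n$ and $x$, whose values may change from line to line. We write $\bPsi_j=E\hPsi_j$, $\bPsi_{jk}=E\hPsi_{jk}$ and $A=E\hA$. These are nonrandom but depend on $n$. By (A1) and (A3), the matrix $\bM$ of Section~\ref{sec4} is continuous, with eigenvalues in $[c,C]$. By (\ref{kern}), (A2) and (A3),
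\begin{equation}\label{basic}
|\bPsi_{jk}(x,y)|\le C,\qquad E\bigl[|\bZ|^4K_j(x,X_j)^2\bigr]\le C/h_j .
\end{equation}
The matrices
\[
\bG_j(x)=\int\bw_j(x,u)\bw_j(x,u)^\top K_j(x,u)\dd u
\]
also have eigenvalues in $[c,C]$. Indeed, $\bG_j(x)$ dominates $\int_0^1\bw\bw^\top K\dd t$ or $\int_{-1}^0\bw\bw^\top K\dd t$, and both are positive definite because a nonzero polynomial has finitely many zeros. The same bounds hold for $\bPsi_j(x)=\int\bw_j\bw_j^\top K_j\,q_j(u)\dd u$, since $c\le q_j\le C$.

\subsection{Proof of Theorem \ref{thm1}}

We first show that
\begin{gather}
c\|\bff\|^2\le\ip{\bff}{A\bff}\le C\|\bff\|^2,\qquad \bff\in\cH,\label{coer}\\
E\sup_x|\hPsi_j(x)-\bPsi_j(x)|^2\le \frac{C}{nh_j^2},\qquad
\sup_xE\int|\hPsi_{jk}(x,y)-\bPsi_{jk}(x,y)|^2\dd y\le \frac{C}{nh_jh_k}.\label{conc}
\end{gather}

\begin{proof}[Proof of \textup{(\ref{coer})}]
Let $\mathbf a(\bx,\bu)$ have entries $\bw_j(x_j,u_j)^\top\bff_j(x_j)$. The expectation of the quadratic part of (\ref{crit}) is
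\[
\ip{\bff}{A\bff}=\iint\mathbf a(\bx,\bu)^\top\bM(\bu)\,\mathbf a(\bx,\bu)\Kh(\bx,\bu)\dd\bx\dd\bu .
\]
Replacing $\bM$ by the identity changes this by a factor in $[c,C]$. By (\ref{kern}), the result is $\sum_j\int\bff_j^\top\bG_j\bff_j\dd x$, which lies between $c\|\bff\|^2$ and $C\|\bff\|^2$.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{conc})}]
Every Lipschitz function $\psi$ on $[0,1]$ satisfies
\[
\sup\psi^2\le\int\psi^2+2\int|\psi\psi'|\le 2h_j^{-1}\int\psi^2+h_j\int(\psi')^2=:\|\psi\|_*^2 .
\]
An entry of $\hPsi_j$ is an average of $n$ independent copies of a random function $\varphi$. This function vanishes unless $|x-X_j|\le h_j$, and it satisfies $|\varphi|\le CZ_j^2/h_j$ and $|\varphi'|\le CZ_j^2/h_j^2$. Thus $\|\varphi\|_*^2\le CZ_j^4/h_j^2$. Since $\|\cdot\|_*$ is a Hilbert norm,
\[
E\|\Pn\varphi-E\varphi\|_*^2\le n^{-1}E\|\varphi\|_*^2\le C/(nh_j^2).
\]
This is the first bound. The second expectation in (\ref{conc}) is at most $n^{-1}E[|\bW_j(x)|^2\int|\bW_k(y)|^2\dd y]$. Now use $\int|\bW_k|^2\dd y\le CZ_k^2/h_k$ and (\ref{basic}).
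\end{proof}

The norm of an integral operator is at most the $L_2$ norm of its kernel, so (\ref{conc}) gives $\|\hA-A\|=o_p(1)$ in operator norm. Consequently, with probability tending to one, the spectra of $\hA$ and of all the $\hPsi_j(x)$ lie in a fixed interval $[c,C]$. We work on this event from now on. On it, $\hm=\hA^{-1}\hb$ is the unique solution of (\ref{back}), and
\begin{equation}\label{inv}
\|\hA^{-1}-A^{-1}\|=\|\hA^{-1}(A-\hA)A^{-1}\|=o_p(1).
\end{equation}

It remains to treat the algorithm, which is not needed for the other theorems. Put $\mathcal E(\bff)=\ip{\bff}{\hA\bff}$. Let $\bff^{(0)}$ be the error before a cycle, and let $\bff^{(j)}=\bff^{(j-1)}+\bv^{(j)}$ be the error after its $j$th step. Only the $j$th component of $\bv^{(j)}$ is nonzero, and the step enforces $(\hA\bff^{(j)})_j=\mathbf 0$. Hence $\mathcal E(\bff^{(j-1)})=\mathcal E(\bff^{(j)})+\mathcal E(\bv^{(j)})$ and $(\hA\bff^{(d)})_j=(\hA\sum_{k>j}\bv^{(k)})_j$. Therefore
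\[
c\,\mathcal E(\bff^{(d)})\le\|\hA\bff^{(d)}\|^2\le dC^2\sum_{k=1}^d\|\bv^{(k)}\|^2\le\frac{dC^2}{c}\bigl[\mathcal E(\bff^{(0)})-\mathcal E(\bff^{(d)})\bigr].
\]
Each cycle thus multiplies $\mathcal E$ by at most $\gamma^2=[1+c^2/(dC^2)]^{-1}$. The theorem follows, because $\mathcal E$ is comparable to $\|\cdot\|^2$, $c\le p_j\le C$, and $\|\hm\|\le C\|\hb\|\le C\|\tm\|$.\qed

\subsection{Proof of Theorem \ref{thm2}}

Here $nh^2\to\infty$, so (\ref{coer})--(\ref{inv}) apply. Define the local polynomial fit of $m_j$ and its residual by
\[
\bth_j(x)=\bG_j(x)^{-1}\int\bw_j(x,u)m_j(u)K_j(x,u)\dd u,\qquad
\rho_j(x,u)=m_j(u)-\bw_j(x,u)^\top\bth_j(x).
\]
By construction,
\begin{equation}\label{orth}
\int\bw_j(x,u)\rho_j(x,u)K_j(x,u)\dd u=\mathbf 0\qquad\text{for every }x\in[0,1].
\end{equation}
Uniformly for $|u-x|\le h_j$, Taylor's formula gives
\[
m_j(u)=\bw_j(x,u)^\top\bmm_j(x)+(u-x)^{\pi+1}m_j^{(\pi+1)}(x)/(\pi+1)!+o(\delta_n).
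\]
Insert this in the definition of $\bth_j$. We find that $\bth_j-\bmm_j$ is uniformly $O(\delta_n)$, and hence so is $\rho_j(x,u)$ for $|u-x|\le h_j$. We also find that
\begin{equation}\label{theta}
\bth_j(x)=\bmm_j(x)+\delta_n\bbe_j(x)+o(\delta_n)\qquad\text{for every }x\in(0,1).
\end{equation}

Let $\bD=\hm-\bth$. Substituting (\ref{model}) into $\hb-\hA\bth$ and using (\ref{kern}), we obtain $\hA\bD=\bxi+\bR$, where
\begin{equation}\label{R}
\bR_j(x_j)=\sum_{k=1}^d\Pn\,Z_jZ_k\bw_j(x_j,X_j)\int\rho_k(x_k,X_k)\Kh(\bx,\bX)\dd\bx_{-j}.
\end{equation}
We will prove that
\begin{gather}
\sup_xE|\bR_j(x)|^2=o(\delta_n^2),\label{Rsmall}\\
\sup_xE|\bxi_j(x)|^2\le C\delta_n^2,\qquad E\ip{\bphi}{\bxi}^2\le C\|\bphi\|^2/n\quad\text{for nonrandom }\bphi\in\cH,\label{noise}\\
\hm_j(x)=\bth_j(x)+\hPsi_j(x)^{-1}\bxi_j(x)+o_p(\delta_n)\quad\text{for every }x\in[0,1].\label{key}
\end{gather}

\begin{proof}[Proof of \textup{(\ref{Rsmall})}]
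Each summand in (\ref{R}) is bounded by $C\delta_n|\bZ|^2K_j(x_j,X_j)$. By (\ref{basic}), the variance of $\bR_j(x_j)$ is at most $C\delta_n^2/(nh)=o(\delta_n^2)$. The mean is
\begin{equation}\label{mean}
E\bR_j(x_j)=\sum_{k=1}^d\iint\bigl[M_{jk}(\bu)-M_{jk}(\bx)\bigr]\bw_j(x_j,u_j)\rho_k(x_k,u_k)\Kh(\bx,\bu)\dd\bu\dd\bx_{-j}.
\end{equation}
To see that subtracting $M_{jk}(\bx)$ changes nothing, note that the integral of $\bw_j\rho_k\Kh$ over $\bu$ is a product of one-dimensional integrals. The factor in $u_k$ vanishes, by (\ref{orth}) if $k=j$ and by the first row of (\ref{orth}) if $k\ne j$. Since $\bM$ is uniformly continuous, the bracket in (\ref{mean}) is uniformly $o(1)$ where $\Kh\neq0$. So the mean is uniformly $o(\delta_n)$.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{noise})}]
The summands of $\bxi_j$ are centered, and $s_j$ is bounded. Hence $E|\bxi_j(x)|^2\le Cn^{-1}\int K_j(x,u)^2\dd u\le C/(nh)$. Also, by Jensen's inequality and (\ref{kern}),
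\[
E\Bigl(\int\bphi_j^\top\bxi_j\dd x\Bigr)^2=\frac1n\int s_j(u)\Bigl(\int\bphi_j(x)^\top\bw_j(x,u)K_j(x,u)\dd x\Bigr)^2\dd u\le\frac Cn\int|\bphi_j|^2\dd x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(\ref{key})}]
We have $\|\bxi\|=O_p(\delta_n)$ and $\|\bR\|=o_p(\delta_n)$. By (\ref{inv}),
\[
\|\bD-A^{-1}\bxi\|=o_p(\delta_n),\qquad\|\bD\|=O_p(\delta_n).
\]
At the point $x$, the $j$th row of $\hA\bD=\bxi+\bR$ reads
\[
\hPsi_j(x)\bD_j(x)=\bxi_j(x)+\bR_j(x)-\sum_{k\ne j}\int\hPsi_{jk}(x,y)\bD_k(y)\dd y .
\]
A coordinate of the last sum has the form $\ip{\hat\bg}{\bD}$, where $\hat\bg_j=\mathbf 0$ and $\hat\bg_k(y)^\top$ is a row of $\hPsi_{jk}(x,y)$. Put $\bg=E\hat\bg$. Then $\|\bg\|\le C$ by (\ref{basic}), and $\|\hat\bg-\bg\|=o_p(1)$ by (\ref{conc}). Since $A^{-1}$ is self-adjoint,
\[
\ip{\hat\bg}{\bD}=\ip{A^{-1}\bg}{\bxi}+\ip{\bg}{\bD-A^{-1}\bxi}+\ip{\hat\bg-\bg}{\bD}.
\]
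The last two terms are $o_p(\delta_n)$. In the first, $A^{-1}\bg$ is nonrandom and has bounded norm, so (\ref{noise}) shows that this term is $O_p(n^{-1/2})=o_p(\delta_n)$. Finally, $\bR_j(x)=o_p(\delta_n)$ and $\hPsi_j(x)^{-1}$ is bounded.
\end{proof}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
The vector $\hPsi_j(\hm_j^{\rm or}-\bth_j)-\bxi_j$ is the term $k=j$ of (\ref{R}). The proof of (\ref{Rsmall}) applies to each term separately, so $\hm_j^{\rm or}$ also has the expansion (\ref{key}). This gives (i). For $x\in(0,1)$, we have $\bPsi_j(x)\to q_j(x)\bN_1$. Thus (ii) follows from (\ref{key}), (\ref{theta}) and (\ref{conc}).
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We use the Lindeberg--Feller theorem in the following form; see Chapter 5 of Kallenberg \cite{Kall}. Let $U_n$ be centered, with $nEU_n^2\to v<\infty$. Then the sum of $n$ independent copies of $U_n$ tends in law to $N(0,v)$ if and only if $nE[U_n^2I(|U_n|>\epsilon)]\to0$ for every $\epsilon>0$.

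The vector $(\delta_n^{-1}\bxi_j(x_j))_{j\le d}$ is the sum of $n$ independent copies of the centered vector $(U_{nj}\bw_j(x_j,X_j))_{j\le d}$. Since $n\delta_n^2=1/h$, the $j$th diagonal block of its covariance matrix is
\[
h\int\bw_j(x_j,u)\bw_j(x_j,u)^\top K_j(x_j,u)^2s_j(u)\dd u\to c_j^{-1}s_j(x_j)\bN_2 .
\]
The other blocks are $O(h)$ by (A6) and (\ref{kern}). As $\bw_j$ is bounded where $U_{nj}\neq0$, the condition (\ref{L}) implies Lindeberg's condition for every linear combination of the coordinates. The Cram\'er--Wold device and (\ref{expand}) then give the stated limit.

Conversely, the stated limit and (\ref{expand}) force $\delta_n^{-1}\bxi_j(x_j)$ to tend to $N(\mathbf 0,c_j^{-1}s_j(x_j)\bN_2)$. The first coordinate of this vector is the sum of the copies of $U_{nj}$, so (\ref{L}) holds.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Put $\zeta=Z_je$ and $\tau_T(u)=E[\zeta^2I(|\zeta|>T)|X_j=u]\,p_j(u)$. Since $|U_{nj}|\le C\delta_n|\zeta|I(|X_j-x_j|\le h_j)$, the quantity in (\ref{L}) is at most
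\begin{equation}\label{tail}
Ch_j^{-1}\int_{|u-x_j|\le h_j}\tau_{T_n}(u)\dd u,\qquad T_n=c\epsilon/\delta_n\to\infty .
\end{equation}
The functions $\tau_T$ decrease to zero almost everywhere as $T\to\infty$. Almost every $x_j$ is a Lebesgue point of $\tau_T$ for all integers $T$. At such a point, the upper limit of (\ref{tail}) is at most $2C\tau_T(x_j)$ for every integer $T$. This proves the first claim. Under the conditional moment bound, $\tau_T\le CT^{-\kappa}$, which proves the second. Finally, (\ref{tail}) is at most $Ch^{-1}T_n^{-1/2}E[|\zeta|^{5/2}I(|\zeta|>T_n)]$, and $h^{-1}T_n^{-1/2}$ is bounded when $\delta_n=O(h^2)$. This proves the third.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Define $\bth$, $\rho_j$ and $\bR$ as above, with $\pi=0$. Now $\rho_j(x,u)=O(h)$ uniformly for $|u-x|\le h_j$. For fixed $x\in(0,1)$,
\[
\theta_j(x)=m_j(x)+\tfrac12\mu_2h_j^2m_j''(x)+o(h^2),\qquad \rho_j(x,u)=m_j'(x)(u-x)+O(h^2).
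\]
In (\ref{mean}), the integral over $\bu$ is uniformly $O(h^2)$. For fixed $\bx\in(0,1)^d$, expand $M_{jk}(\bu)-M_{jk}(\bx)$ to first order. By the symmetry of $K$, this integral equals $\mu_2h_k^2m_k'(x_k)\partial_kM_{jk}(\bx)+o(h^2)$. Hence $\delta_n^{-1}ER_j\to\lambda_j$ boundedly on $(0,1)$. Likewise,
\[
(A\bet)_j(x_j)=\sum_{k=1}^d\iint M_{jk}(\bu)\eta_k(x_k)\Kh(\bx,\bu)\dd\bu\dd\bx_{-j}\to(A_0\bet)_j(x_j)=\lambda_j(x_j)
\]
boundedly on $(0,1)$.

We now center at $\bth^*=\bth+\delta_n\bet$ instead of $\bth$. The new remainder $\bR^*=\bR-\delta_n\hA\bet$ has the form (\ref{R}), with residuals $\rho_k-\delta_n\eta_k=O(h)$. Its variance is therefore uniformly $O(h^2/(nh))=o(\delta_n^2)$. Moreover, $\delta_n^{-1}ER_j^*\to0$ boundedly on $(0,1)$. It follows that $\|\bR^*\|=o_p(\delta_n)$ and that $R_j^*(x)=o_p(\delta_n)$ for every $x\in(0,1)$. These are the only properties of the remainder used in proving (\ref{key}), so (\ref{key}) holds on $(0,1)$ with $\bth^*$ in place of $\bth$. Since $\theta_j^*(x)=m_j(x)+\delta_n\beta_j(x)+o(\delta_n)$, the proofs of (ii)--(iv) apply unchanged.\qed

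\begin{thebibliography}{99}
\bibitem{BKRW} Bickel, P.J., Klaassen, C.A.J., Ritov, Y. and Wellner, J.A. (1993). \textit{Efficient and Adaptive Estimation for Semiparametric Models}. Baltimore: Johns Hopkins Univ. Press.
\bibitem{Ciarlet} Ciarlet, P.G. (1978). \textit{The Finite Element Method for Elliptic Problems}. Amsterdam: North-Holland.
\bibitem{HT} Hastie, T. and Tibshirani, R. (1993). Varying-coefficient models. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{55} 757--796.
\bibitem{HH} He, H. and Huang, L.-S. (2009). Double-smoothing for bias reduction in local linear regression. \textit{J. Statist. Plann. Inference} \textbf{139} 1056--1072.
\bibitem{HMM} Hiabu, M., Mammen, E. and Meyer, J.T. (2022). Local linear smoothing in additive models as data projection. arXiv:2201.10930.
\bibitem{JLMP} Jeon, J.M., Lee, Y.K., Mammen, E. and Park, B.U. (2022). Locally polynomial Hilbertian additive regression. \textit{Bernoulli} \textbf{28} 2034--2066.
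\bibitem{JP} Jeon, J.M. and Park, B.U. (2020). Additive regression with Hilbertian responses. \textit{Ann. Statist.} \textbf{48} 2671--2697.
\bibitem{Kall} Kallenberg, O. (2002). \textit{Foundations of Modern Probability}, 2nd ed. New York: Springer.
\bibitem{KC} Kim, D. and Choi, C. (2026). Simultaneous inference for additive regression. arXiv:2610.41442.
\bibitem{LMP} Lee, Y.K., Mammen, E. and Park, B.U. (2012). Projection-type estimation for varying coefficient regression models. \textit{Bernoulli} \textbf{18} 177--205.
\bibitem{LMP2} Lee, Y.K., Mammen, E. and Park, B.U. (2012). Flexible generalized varying coefficient regression models. \textit{Ann. Statist.} \textbf{40} 1906--1933.
\bibitem{MLN} Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. \textit{Ann. Statist.} \textbf{27} 1443--1490.
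\bibitem{MY} Mammen, E. and Yu, K. (2009). Nonparametric estimation of noisy integral equations of the second kind. \textit{J. Korean Statist. Soc.} \textbf{38} 99--110.
\bibitem{Newey} Newey, W.K. (1997). Convergence rates and asymptotic normality for series estimators. \textit{J. Econometrics} \textbf{79} 147--168.
\bibitem{Xu} Xu, J. (1992). Iterative methods by space decomposition and subspace correction. \textit{SIAM Rev.} \textbf{34} 581--613.
\bibitem{YPXH} Yang, L., Park, B.U., Xue, L. and H\"ardle, W. (2006). Estimation and testing for varying coefficients in additive models with marginal integration. \textit{J. Amer. Statist. Assoc.} \textbf{101} 1212--1227.
\end{thebibliography}

\end{document}
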